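# Shapiro steps and the spectrum of a drum: the overdamped Josephson junction at all frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the constrictions of the phase-lock areas of the equation $\dot\varphi=-\sin\varphi+B+A\cos\omega t$ form the joint spectrum of two commuting self-adjoint operators on the unit disc. The number $B$ is an angular momentum, and $A^2$ is an eigenvalue of $-\omega^2\Delta+(1-|z|^2)^{-1}$. This follows from an exact formula for the rotation number. We then prove, for all frequencies, the garland conjecture of Bibilo and Glutsyuk, Glutsyuk's Connectivity Conjecture, and the Monotonicity Conjecture of Glutsyuk and Netay. We show that the Painlevé III return map sends each lobe between consecutive constrictions onto the next lobe, and that successive lobes get narrower. Finally, we prove uniform asymptotics for the phase-lock portrait as $\omega\to0$.

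## 1. Introduction

Put $\tau=\omega t$, $\theta=\varphi+\pi/2$, $\ell=B/\omega$, $s=A/\omega$ and $a=1/\omega$. The equation of the overdamped Josephson junction becomes

$$\dot\theta=a\cos\theta+f(\tau),\qquad f(\tau)=\ell+s\cos\tau. \tag{1}$$

Its rotation number $\rho=\lim_{\tau\to\infty}\theta(\tau)/\tau$ is the normalized mean voltage. Unless stated otherwise, $a,s>0$.

The level sets $L_r=\{\rho=r\}$ have interior only for $r\in\mathbb Z$ [BKT]. These are the *phase-lock areas*, or Shapiro steps. Each is the region between two analytic graphs $\ell=g_{r,0}(s,a)$ and $\ell=g_{r,\pi}(s,a)$ [KR, G2]. The points where the two graphs meet are the *constrictions*. The set $\Lambda_r=\{\ell=r\}$ is the *axis* of $L_r$.

### Previous results

- Buchstaber, Tertychnyi and Glutsyuk described constrictions through entire solutions of a double confluent Heun equation, as zeros of a function given by an infinite matrix product [BT2, BuG1].
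- Bibilo and Glutsyuk [BG] proved that the constrictions of $L_r$ lie on $\Lambda_r$, and that a punctured neighbourhood of each in $\Lambda_r$ (at fixed $\omega$) lies in $\operatorname{Int}L_r$. They also showed that constrictions form analytic curves as $\omega$ varies.
- Glutsyuk [G2] showed that exactly one such curve lands at each positive zero of the Bessel function $J_r$ as $\omega\to\infty$. He showed that a return map governed by Painlevé III sends the germ of each such curve to the germ of the next. Tertychniy [T] studied the isomonodromic transport of constrictions numerically.
- Buchstaber asked in 2010 for the asymptotics of the portrait as $\omega\to0$. Smallness of the gaps between areas was shown in [KRS]. Glutsyuk [G3] proved convergence to a parquet in an $O(\omega)$-neighbourhood of $(B,A)=(0,1)$. As reported there, Alexandrov obtained the leading term of the boundaries far from that point by WKB arguments.

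To my knowledge, the following questions have remained open.

1. **Garland conjecture** [BG, Conjecture 6.8; G2, Conjecture 1.7]. Each constriction curve projects bijectively onto the $\omega$-axis, so that each three-dimensional area $L_r$ is a single chain of lobes.
2. **Connectivity Conjecture** [G1, Conjecture 1.14]. For fixed $\omega$, the set $L_r\cap\Lambda_r\cap\{A>0\}$ is a ray. This was known for $\omega<1/|r|$ [BG]. A related conjecture [BuG2, Conjecture 5.27] says that $L_{r+1}\cap\Lambda_r=\emptyset$ for $r\ge1$.
3. **Monotonicity Conjecture** [GN, Conjecture 1.24]. As $\omega$ decreases, no boundary curve becomes tangent to an axis $\Lambda_\ell$, $\ell\ge1$, while moving to the left in the $(\ell,s)$-plane.
4. **Self-similarity problem** [BG, Problems 6.11–6.13; G2]. Where is the Painlevé III return map defined? Does it send each constriction curve, and each lobe between two such curves, onto the next?

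### New results

Equation (1) is the equation for twice the polar angle of a solution of

$$\dot y=\tfrac12(fJ+aK)\,y,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad K=\begin{pmatrix}0&1\\1&0\end{pmatrix}. \tag{2}$$

Let $M\in SL_2(\mathbb R)$ be its monodromy over $[0,2\pi]$, and put $D=\frac12\operatorname{tr}M$. Outside the phase-lock areas, $D=\cos\pi\rho$.

Define a deformed Bessel function by

$$\mathcal J_\nu(s,a)=\Big(\frac s2\Big)^{\nu}\sum_{n\ge0}c_n,\qquad c_0=\frac1{\Gamma(1+\nu)},\qquad 4(n+1)(n+1+\nu)c_{n+1}=a^2\sum_{j=0}^nc_j-s^2c_n. \tag{3}$$

It extends by continuity to negative integers $\nu$, and $\mathcal J_\nu(s,0)=J_\nu(s)$.

**Theorem 1 (exact formula).** For all real $\ell$,

$$D=\cos\pi\ell+\frac{\pi^2a^2}{2}\,\mathcal J_\ell(s,a)\,\mathcal J_{-\ell}(s,a).$$

**Theorem 2 (the drum).** A point $(B,A)$ with $A>0$ is a constriction at frequency $\omega$ if and only if there is a nonzero $\psi\in H^1_0(\{|z|<1\})$ with

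$$\Big(-\omega^2\Delta+\frac1{1-|z|^2}\Big)\psi=A^2\psi,\qquad -i\omega\,\frac{\partial\psi}{\partial\arg z}=B\psi .$$

More precisely, let $s_1(\nu,a)<s_2(\nu,a)<\dots$ be the positive zeros of $\mathcal J_\nu(\cdot,a)$ for $\nu\geq0$, and put $s_0=0$.

**(a)** The constrictions of $L_r$ form the curves $C_{r,k}=\{\ell=r,\ s=s_k(|r|,a)\}$, $k\ge1$. Each $s_k$ is analytic and strictly increasing in $a\in(0,\infty)$. Every constriction satisfies $A>1+|B|$.

**(b)** At a constriction, $\partial_sg_{r,0}$ and $\partial_sg_{r,\pi}$ are nonzero and have opposite signs.

**(c)** The components of $\operatorname{Int}L_r\cap\{s>0\}$ are *lobes* $O_{r,k}$, $k\ge0$, one over each strip $s_k(|r|,a)<s<s_{k+1}(|r|,a)$. For $k\ge1$, the lobe contains the part of $\Lambda_r$ over its strip.

This proves the garland conjecture. It also contains the two main theorems of [BG], which our proof does not use.

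**Theorem 3 (the axes).** Let $\ell\ge1$ be an integer.

**(a)** There is an increasing bijection $a_\ell:(0,\infty)\to(0,\infty)$ such that $\rho(\ell,s,a)=\ell$ for $a\le a_\ell(s)$, and $\rho(\ell,s,a)<\ell$ for $a>a_\ell(s)$.

**(b)** The function $a\mapsto\rho(\ell,s,a)$ is nonincreasing. If $g_{r,\alpha}(s,a)=\ell$ at a point that is not a constriction, then $\partial_ag_{r,\alpha}>0$ there.

Part (a) proves both conjectures in item 2. Part (b) proves the Monotonicity Conjecture, since by Theorem 2(b) no tangency occurs at a constriction.

Following [BG, §6.2], embed (1) as the case $p=0$ of the family

$$\dot\theta=\mathcal F:=\ell+pa+a\cos\theta+s\cos\tau+sp\cos(\theta-\tau).$$

The isomonodromic flow on this family keeps $\ell$ fixed and is given by

$$s\frac{dp}{ds}=a(1-p^2)-\ell p,\qquad s\frac{da}{ds}=-s^2p+\ell a+pa^2. \tag{4}$$

Along it, $a/(sp)$ solves Painlevé III. Start from $p=0$ with parameters $(\ell,s,a)$. If the solution exists up to a next zero $s'>s$ of $p$, put $\Pi(\ell,s,a)=(\ell,s',|a(s')|)$. The sign of $a$ in (1) is immaterial, by the shift $\theta\mapsto\theta+\pi$.

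**Theorem 4 (self-similarity).**

**(a)** For each $(\ell,s)$ there is exactly one initial value $a_*(\ell,s)>0$ for which the solution exists for all later times and $p$ increases to the limit $1$. The domain of $\Pi$ is $\{a<a_*(\ell,s)\}$.

**(b)** The domain of $\Pi$ contains $\mathcal U=\{A>1+|B|\}$, and its image is contained in $\mathcal U$. Hence all iterates of $\Pi$ are defined wherever $\Pi$ is.

**(c)** For all $r\in\mathbb Z$ and $k\ge1$, the map $\Pi$ is an analytic diffeomorphism of $C_{r,k}$ onto $C_{r,k+1}$ and of $O_{r,k}$ onto $O_{r,k+1}$.

Let $I_{r,k}(a)$ be the open interval of values of $\ell$ attained in $O_{r,k}$ at a given $a$. The next result is a nonlinear version of Sonin's theorem that the successive maxima of $|J_r|$ decrease.

**Theorem 5 (successive lobes get narrower).** For $k\ge1$ and $0<a<a'$,

$$\overline{I_{r,k+1}(a)}\subset I_{r,k}(a),\qquad \overline{I_{r,k}(a)}\subset I_{r,k}(a')\subset(r-1,r+1).$$

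Finally, put $b(\tau)=B+A\cos\tau$ and

$$S_\pm(B,A)=\frac1{2\pi}\int_{\{\tau\in[0,2\pi]:\ \pm b>1\}}\sqrt{b^2-1}\,d\tau .$$

**Theorem 6 (low frequency).** For each compact subset of $\{A>0,\ |B|\ne1+A\}$ there is a constant $C$ such that the following holds on that subset for $\omega<1/C$.

**(a)** If $|B|<1+A$ and integers $n_\pm$ satisfy $|S_\pm/\omega-n_\pm|\le\frac12-C\omega$, then $(B,A)$ lies in $\operatorname{Int}L_{n_+-n_-}$.

**(b)** If $|B|>1+A$, then $|\rho-(S_+-S_-)/\omega|\le C\omega$.

So for $|B|<1+A$ the portrait is asymptotically the parquet cut out by the curves $S_\pm\in\omega(\mathbb Z+\frac12)$. Within $O(\omega)$ of $(0,1)$ one has $S_\pm=\frac12\max(A\pm B-1,0)+O(\omega^2)$, which recovers the parquet of [G3] with a rate. The method for this theorem is classical. What it adds is an error bound that is uniform across the lines $A\pm B=1$. We do not treat the transition at $|B|=1+A$.

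## 2. Standard facts

The rotation number is continuous, and it is odd and nondecreasing in $\ell$. It equals $\ell$ if $a=0$, equals $\sqrt{\ell^2-a^2}$ if $s=0$ and $a\le\ell$, and vanishes if $a\ge|\ell|+s$.

By Floquet theory, $D=\cos\pi\rho$ when $|D|\le1$. Also, $\rho\in\mathbb Z$ if and only if $|D|\ge1$, and then $(-1)^\rho D\ge1$. The interiors of the phase-lock areas make up the set $\{|D|>1\}$. The constrictions are exactly the points where $M=\pm I$ [GKFS, Proposition 2.2].

**Lemma 1.** If $|D|=1$, then $M=\pm I$ if and only if $dD=0$.

*Proof.* If $M=\pm I$, then $2\,dD=\pm\operatorname{tr}(M^{-1}dM)=0$.

Otherwise $M=\pm(I+N)$ with $N\ne0$ nilpotent. Let $\Phi(\tau)$ be the fundamental matrix of (2) with $\Phi(0)=I$. Then

$$M^{-1}\partial_\ell M=\tfrac12\int_0^{2\pi}\Phi^{-1}J\Phi\,d\tau=JH,\qquad H=\tfrac12\int_0^{2\pi}\Phi^T\Phi\,d\tau>0 .$$

The matrix $NJ$ is symmetric of rank one. Hence $2\partial_\ell D=\pm\operatorname{tr}(NJH)\ne0$. ∎

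## 3. Proof of Theorem 1

### The radial equation

Put $e_n=4(n+1)(n+1+\nu)$. By (3), the partial sums of the series are

$$\sum_{j=0}^nc_j=\frac{d_n}{4^n\,n!\,\Gamma(n+1+\nu)},\qquad d_{n+1}=(a^2-s^2+e_n)d_n+s^2e_{n-1}d_{n-1}, \tag{5}$$

with $d_{-1}=0$ and $d_0=1$. So each $c_n$ is entire in $(\nu,s^2,a^2)$.

For large $n$, (3) gives $|c_{n+1}|\le Cn^{-2}\sum_{j\le n}|c_j|$. Hence $c_n=O(n^{-2})$, locally uniformly in the parameters. Thus $F_\nu(t)=\sum c_nt^n$ is continuous on $|t|\le1$, and $F_\nu(1)$ is entire in the parameters.

The recurrence (3) says that $F_\nu$ solves

$$tF''+(1+\nu)F'+\frac14\Big(s^2-\frac{a^2}{1-t}\Big)F=0. \tag{6}$$

Equivalently, $u=t^{\nu/2}F$ solves

$$(tu')'+\frac14\Big(s^2-\frac{\nu^2}t-\frac{a^2}{1-t}\Big)u=0. \tag{7}$$

The point $t=1$ is regular singular, with exponents $0$ and $1$. Let $u_1$ be the solution holomorphic there with $u_1(1)=0$ and $u_1'(1)=1$. By the Frobenius method, every solution has the form

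$$u=(\text{holomorphic at }1)-\frac{a^2}4\,u(1)\,u_1(t)\log(1-t). \tag{8}$$

The Wronskian $W(u,v)=t(uv'-u'v)$ is constant, and $W(u,u_1)=u(1)$.

Take $\nu=\pm\ell$. Let $T_0$ and $T_1$ be the counterclockwise monodromies of (7) around $0$ and $1$, based in $(0,1)$. The monodromy $T_\infty$ along a large counterclockwise circle is conjugate to $T_0T_1$. It has determinant $1$. The eigenvalues of $T_0$ are $e^{\pm\pi i\ell}$. By (8), $T_1$ is the unipotent map

$$T_1u=u-\tfrac12\pi ia^2\,u(1)\,u_1 .$$

Suppose $\ell\notin\mathbb Z$. The solutions $u_\pm=t^{\pm\ell/2}F_{\pm\ell}$ diagonalize $T_0$, and

$$W(u_+,u_-)=-\frac{\sin\pi\ell}{\pi},\qquad u_1=\frac{u_+(1)\,u_--u_-(1)\,u_+}{W(u_+,u_-)}.$$

Therefore

$$\operatorname{tr}T_\infty=2\cos\pi\ell-\frac{\pi ia^2}2\,\frac{e^{-\pi i\ell}-e^{\pi i\ell}}{W(u_+,u_-)}\,u_+(1)u_-(1)=2\cos\pi\ell+\pi^2a^2\mathcal J_\ell\mathcal J_{-\ell}. \tag{9}$$

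### From the junction to the radial equation

The next lemma is a Borel–Laplace transform. Using this transform to exchange an irregular singularity for regular ones is a classical idea; see [BJL].

**Lemma 2.** If $m\ne e^{\pi i\ell}$ is an eigenvalue of $M$, there is an injective linear map $\ker(M-m)\to\ker(T_\infty-m^{-1})$.

*Proof.* Let $y$ be a complex solution of (2) with $y(\tau+2\pi)=my(\tau)$. Put $\mu=s/2$, $\zeta=e^{i\tau}$ and

$$(v,w)=\zeta^{-\ell/2}e^{\mu(\zeta+1/\zeta)/2}\,(y_1-iy_2,\ y_1+iy_2).$$

Then (2) becomes

$$\zeta v'=-(\ell+\mu/\zeta)v-\tfrac a2w,\qquad \zeta w'=\tfrac a2v+\mu\zeta w .$$

Write $me^{-\pi i\ell}=e^{2\pi i\gamma}$. By assumption, $\gamma\notin\mathbb Z$. The solution extends to the universal cover of $\mathbb C^*$ as a series $\sum_{n\in\gamma+\mathbb Z}(v_n,w_n)\zeta^n$, where

$$(n+\ell)v_n+\mu v_{n+1}=-\tfrac a2w_n,\qquad nw_n-\mu w_{n-1}=\tfrac a2v_n .$$

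Set $V_n=\Gamma(n)\mu^{-n}v_n$ and $W_n=\Gamma(n+1)\mu^{-n}w_n$. Then

$$n(n+\ell)V_n+\mu^2V_{n+1}=-\tfrac a2W_n,\qquad W_n-W_{n-1}=\tfrac a2V_n. \tag{10}$$

By Gronwall's inequality, $(v,w)=O(e^{C|\zeta|})$ as $\zeta\to\infty$ with bounded argument. Cauchy's estimates then give $|v_{\gamma+k}|+|w_{\gamma+k}|\le C_1^k/k!$ for $k\geq1$. As $k\to-\infty$, these coefficients are bounded, while $\Gamma(\gamma+k)$ decays faster than any exponential. So the series

$$G=\sum V_nt^{-n},\qquad H=\sum W_nt^{-n-1}$$

converge for large $|t|$. By (10),

$$tG''+(1-\ell)G'+\mu^2G=-\tfrac a2H,\qquad (t-1)H=\tfrac a2G .$$

Thus $G$ solves (6) with $\nu=-\ell$. The solution $t^{-\ell/2}G$ of (7) has multiplier $e^{-\pi i\ell-2\pi i\gamma}=m^{-1}$ along a large circle. If $G=0$, then $v=0$, hence $w=0$ and $y=0$. ∎

If $\ell\notin\mathbb Z$, at least one eigenvalue of $M$ differs from $e^{\pi i\ell}$. Since $\det M=\det T_\infty=1$, Lemma 2 gives $\operatorname{tr}M=\operatorname{tr}T_\infty$. Now (9) proves Theorem 1 for $\ell\notin\mathbb Z$. The integer case follows by continuity. ∎

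## 4. Constrictions and axes

### The zeros of $\mathcal J_\nu$

Let $\nu\ge0$ and $a\geq0$. In the variable $x=\sqrt t$, equation (7) reads

$$-u_{xx}-\frac{u_x}x+\Big(\frac{\nu^2}{x^2}+\frac{a^2}{1-x^2}\Big)u=s^2u,\qquad 0<x<1. \tag{11}$$

Consider the Friedrichs (Dirichlet) realization of the left side in $L^2(x\,dx)$. Its spectrum is discrete, because its quadratic form dominates that of the radial Dirichlet Laplacian.

The solutions with finite energy near $0$ are the multiples of $u=x^\nu F_\nu(x^2)$. By (8), this solution satisfies the boundary condition at $1$ exactly when $F_\nu(1)=0$, and then it is analytic at $1$. So the eigenvalues are exactly the numbers $s_k(\nu,a)^2$.

**Lemma 3.**

1. $s_1(\nu,a)>\nu+a$.
2. The zeros $s_k$ are simple, depend analytically on $(\nu,a)$, and increase strictly with $a$.
3. For fixed $s>0$, all complex zeros of $\mathcal J_\nu$ as a function of $a^2$ are real.

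*Proof.* At a zero, multiply (11) by $x\bar u$ and integrate:

$$\int_0^1\Big(|u_x|^2+\frac{\nu^2|u|^2}{x^2}+\frac{a^2|u|^2}{1-x^2}\Big)x\,dx=s^2\int_0^1|u|^2x\,dx .$$

This identity also holds for complex $a^2$, which gives (3). It gives (1) because $\nu^2/x^2+a^2/(1-x^2)\ge(\nu+a)^2$.

Differentiating (11) in the parameters and applying Green's identity at a zero gives

$$u_x(1)\,\frac{\partial F_\nu(1)}{\partial(s^2)}=\int_0^1u^2x\,dx,\qquad u_x(1)\,\frac{\partial F_\nu(1)}{\partial(a^2)}=-\int_0^1\frac{u^2x\,dx}{1-x^2}.$$

The implicit function theorem now gives (2), with $\partial(s_k^2)/\partial(a^2)>1$. ∎

### Factorization on an axis

Let $\ell\ge1$ be an integer. Put $\beta_n=4(n+1)(\ell-1-n)$ for $0\le n\le\ell-1$, so that $0\le\beta_n\le\ell^2$. Let $N$ be the $\ell\times\ell$ matrix whose only nonzero entries are $N_{n,n+1}=\sqrt{\beta_n}$, and set

$$Q(s)=(sI-N)(sI-N)^T .$$

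This is a Jacobi matrix with diagonal entries $s^2+\beta_n$ and off-diagonal entries $-s\sqrt{\beta_n}$. Its eigenvalues $0<\alpha_1(s)<\dots<\alpha_\ell(s)$ are therefore simple. Since $\|N\|\le\ell$,

$$\sqrt{\alpha_1(s)}\ge s-\ell. \tag{12}$$

For $\nu=-\ell$ we have $e_n=-\beta_n$, so (5) gives $d_\ell=\det(a^2-Q)$. It also gives $c_0=\dots=c_{\ell-1}=0$ and $c_\ell=d_\ell/(4^\ell\ell!)$. By uniqueness of the Frobenius solution with the larger exponent, $F_{-\ell}=4^{-\ell}d_\ell\,t^\ell F_\ell$. Theorem 1 becomes

$$\Psi:=(-1)^\ell D-1=\frac{\pi^2a^2}{2s^{2\ell}}\;\mathcal J_\ell(s,a)^2\prod_{j=1}^\ell\big(\alpha_j(s)-a^2\big). \tag{13}$$

This also holds for $\ell=0$, with an empty product; in that case put $\alpha_1=\infty$. The polynomial factor corresponds to the spectral curve of [BT1]. For $\ell=1,2$, the equation $a^2=\alpha_1$ gives $A=1$ and $A=\sqrt{1+2\omega}$, in agreement with the explicit solutions listed in [T].

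For $0\le a^2\le\alpha_1(s)$ we have $\Psi\ge0$, so $\rho$ is an integer. By continuity from $a=0$,

$$\rho=\ell\qquad\text{for }0\le a^2\le\alpha_1(s). \tag{14}$$

By (12), this range includes all points with $s>a+\ell$. By Lemma 3, all zeros of $\mathcal J_\ell$ with $a>0$ satisfy $s>a+\ell$, and hence $a^2<\alpha_1(s)$.

### Proof of Theorem 2

By symmetry we may assume $\ell\ge0$.

Suppose $M=mI$ with $m=\pm1$. If $m\ne e^{\pi i\ell}$, then Lemma 2 gives $T_\infty=mI$. Since $T_1$ is unipotent, both eigenvalues of $T_0$ then equal $m$, which is a contradiction. Hence $\ell\in\mathbb Z$ and $\Psi=0$.

If $\mathcal J_\ell\ne0$ at this point, then $a^2=\alpha_j$ is a simple zero of (13). This contradicts Lemma 1. So $\mathcal J_\ell=0$.

Conversely, let $\ell$ be an integer and $\mathcal J_\ell=0$. Then $\mathcal J_{-\ell}=0$ too, since $F_{-\ell}(1)=4^{-\ell}d_\ell F_\ell(1)$. Theorem 1 gives $|D|=1$ and $dD=0$, so the point is a constriction by Lemma 1. Its rotation number is $\ell$, by (14).

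Together with Lemma 3, this proves (a). Separating variables on the disc gives (11) with $\nu=|\ell|$, which proves the spectral statement.

The graphs $g_{r,0}$ and $g_{r,\pi}$ meet exactly over the curves $s=s_k(r,a)$. So the open region between them has exactly one component over each strip. By (13) and (14), the points of $\Lambda_r$ with $s>a+r$ and $\mathcal J_r\ne0$ lie in $\operatorname{Int}L_r$. This proves (c).

For (b), fix $a$. Near a constriction, the analytic function $(-1)^rD-1$ vanishes on two distinct analytic graphs. Hence

$$(-1)^rD-1=e(\ell,s)\,(\ell-g_{r,0})(\ell-g_{r,\pi})$$

with $e$ analytic. On $\ell=r$, the left side has a zero of order exactly two in $s$, by (13) and Lemma 3. So both functions $g_{r,\alpha}-r$ have simple zeros. Their slopes have opposite signs because the punctured axis lies between the graphs. ∎

### Proof of Theorem 3

Put $a_\ell=\sqrt{\alpha_1}$. Since $(sI-N)^{-1}=\sum_js^{-j-1}N^j$, all entries of $Q^{-1}$ are positive and strictly decreasing in $s$. By the Perron–Frobenius theorem, $\alpha_1$ is strictly increasing. It tends to $0$ as $s\to0$, and to $\infty$ as $s\to\infty$ by (12).

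On the curve $a^2=\alpha_j(s)$, the rotation number is an integer, hence constant. We have $Q(0)=\operatorname{diag}(\beta_n)$, so $\alpha_j(0)=4m(\ell-m)$ with $m=\lfloor j/2\rfloor$. Therefore

$$\rho=\sqrt{\ell^2-\alpha_j(0)}=\ell-2\lfloor j/2\rfloor\qquad\text{on }a^2=\alpha_j(s). \tag{15}$$

Fix $s$, and regard $\Psi$ as an entire function of $\lambda=a^2$. Gronwall's inequality for (2) shows that it has order at most $1/2$. Its zeros $\lambda_i$ are real, by (13) and Lemma 3. By Hadamard's theorem,

$$\Psi'/\Psi=\sum_i(\lambda-\lambda_i)^{-1}.$$

So $\Psi$ has exactly one critical point between consecutive distinct zeros, and none to the right of all its zeros. (This is Laguerre's argument.) The only zeros in $[\alpha_1,\infty)$ are the simple zeros $\alpha_j$. We examine the intervals they determine.

- On intervals where $\Psi\ge0$, the rotation number is constant.
- On $[\alpha_{2m-1},\alpha_{2m}]$ we have $\Psi\le0$, and $\rho$ drops by $2$ in total, by (15). The path therefore crosses $L_{\ell-2m+1}$ from one side to the other. It contains no constriction, so it meets the interior of that area. Thus $\Psi$ decreases to a minimum below $-2$ and then increases, and $\Psi'\ne0$ wherever $-2\le\Psi\le0$. On each of the two subintervals where $-2<\Psi<0$, the relation $D=\cos\pi\rho$ shows that $\rho$ changes strictly monotonically by one unit. Both changes must be decreases.
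- If $\ell$ is odd, then on $[\alpha_\ell,\infty)$ we have $\Psi'<0$, and $\rho$ passes monotonically from $1$ to $0$.

Hence $\rho$ is nonincreasing in $a$, and it decreases strictly just after $\lambda=\alpha_1$. With (14), this proves (a) and the first claim of (b).

We have also shown that $\partial_aD\ne0$ at every boundary point on $\Lambda_\ell$ other than a constriction. Differentiating $D(g_{r,\alpha},s,a)=\pm1$ gives $\partial_ag_{r,\alpha}\ne0$ there. A boundary moving to the left across $\Lambda_\ell$ would make $\rho$ increase with $a$. So $\partial_ag_{r,\alpha}>0$. ∎

### Location of the lobes

By Theorem 1, $|D|\le1$ on each surface $s=s_j(|\ell|,a)$, $j\geq1$, where now $\ell$ is real. So no lobe meets these surfaces. By Theorem 2(c) and Lemma 3, for $k\ge1$ we have

$$a+|\ell|<s_k(|\ell|,a)\le s\le s_{k+1}(|\ell|,a)\quad\text{and}\quad|\ell-r|<1\qquad\text{on }\overline{O_{r,k}}. \tag{16}$$

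The last inequality holds because, by (14), $\rho=\ell$ whenever $\ell$ is an integer and $s>a+|\ell|$.

## 5. Proof of Theorem 4

We first recall why $\Pi$ preserves the portrait [BG, Lemma 6.7]. Put

$$Z=\sin\tau-p\sin(\theta-\tau)+(a/s)\sin\theta .$$

A direct computation shows that, along (4),

$$d\mathcal F/ds+Z\mathcal F_\theta=Z_\tau+\mathcal FZ_\theta .$$

So the Möbius vector field $Z\partial_\theta$ conjugates the equations along an orbit. Hence $\Pi$ preserves $\ell$, $\rho$, $D$ and the property $M=\pm I$. Being a first-return map to a transversal, $\Pi$ is an injective local analytic diffeomorphism.

### A trapping region

On the line $p=1$ we have $s\,dp/ds=-\ell$. This line is therefore either invariant or crossed in only one direction. So an orbit that leaves $p=0$ with $a>0$ and returns stays in $0\le p<1$ until its first return.

For $|p|<1$ put $p=\sin\phi$ and $\sigma=\log s$, and define

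$$P=a\cos\phi-\ell\tan\phi,\qquad X=s\cos\phi-\frac{|\ell|}{\cos\phi},\qquad Y=s\cos\phi+\frac{|\ell|}{\cos\phi}.$$

With primes denoting $d/d\sigma$, system (4) gives

$$\phi'=P,\qquad P'=-XY\tan\phi,\qquad X'=s\cos\phi-PY\tan\phi. \tag{17}$$

Hence $E=X^2-P^2$ satisfies $E'=2sX\cos\phi$.

Suppose that $X>|P|$ at some moment, with $E=E_0>0$. From then on $E$ increases and $X\ge\sqrt{E_0}$. It follows that $\cos\phi\ge\sqrt{E_0}/s$ and $|P|<X\le s$, so the solution exists for all later times. Moreover,

$$\phi''+q\phi=0,\qquad q=XY\,\frac{\tan\phi}{\phi}\ge E_0 .$$

By Sturm comparison, $\phi$ has infinitely many later zeros.

At a zero of $\phi$, the condition $X>|P|$ reads $s>|a|+|\ell|$, which defines $\mathcal U$. So $\Pi$ is defined on $\mathcal U$ and maps $\mathcal U$ into itself.

The quantity $(s-|\ell|)^2-E$ equals $a^2$ at zeros of $\phi$, and its derivative is $2s^2\sin^2\phi$. Thus **$\Pi$ strictly increases both $s$ and $a$.**

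As the initial value $a$ tends to $0$, the function $\phi/a$ tends to a solution of Bessel's equation $\phi''+(s^2-\ell^2)\phi=0$. So $\Pi$ extends continuously to the plane $a=0$, which it preserves. There it sends a zero of a solution of Bessel's equation to the next zero. This was observed in [G2].

### Parts (a) and (b)

Fix $(\ell,s)$, and follow the orbit with initial value $a>0$ while $P>0$ and $\phi<\pi/2$. There are three types of orbit.

**Type I: $P$ vanishes at some $\phi<\pi/2$.** At the first such moment $P'\le0$, so $X\ge0$. If $X=0$, then $X'>0$, so $P'>0$ just before that moment, which is impossible. Thus $X>0=|P|$. The orbit is trapped, and it returns to $p=0$ at a point of $\mathcal U$. Conversely, every returning orbit is of type I, by Rolle's theorem. This proves (b). Type I is an open condition, and it holds for small $a$ by the Bessel limit.

**Type II: $\phi$ reaches $\pi/2$ in finite time.**

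**Type III: neither happens.** Then the solution is global. Also $\phi\to\pi/2$, since otherwise $q\to+\infty$ would force oscillation.

Using $\phi$ as the independent variable, we have

$$\frac{d\sigma}{d\phi}=\frac1P,\qquad \frac{d(P^2)}{d\phi}=-e^{2\sigma}\sin2\phi+\frac{2\ell^2\sin\phi}{\cos^3\phi}. \tag{18}$$

Put $\varepsilon=\pi/2-\phi$. Suppose that at some moment $\varepsilon<P/2$ and $\varepsilon e^{2\sigma+2}<3P^2/4$. Then (18) shows that $P$ stays above half of its current value and that $\sigma$ grows by less than $1$. So the orbit is of type II.

This open condition holds initially if $a$ is large. It also holds eventually on every orbit of type II, because $P$ is bounded away from $0$ near the end of such an orbit. Indeed, if $\ell\ne0$, then $P$ is eventually increasing. If $\ell=0$, then $(\phi,P)=(\pi/2,0)$ is an equilibrium and cannot be reached in finite time. So the values of $a$ of type II form a nonempty open set.

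Finally, compare two initial values $a_1<a_2$ in (18). As long as $P_2>P_1$, we have $\sigma_2<\sigma_1$, so $P_2^2-P_1^2$ increases. Hence $P_2^2\ge P_1^2+a_2^2-a_1^2$ throughout. So if $a_1$ is of type II or III, then $a_2$ is of type II.

By connectedness of $(0,\infty)$, exactly one value $a_*$ is of type III, and the values of type I form the interval $(0,a_*)$. This proves (a).

### Part (c)

We have $C_{r,k}\subset\mathcal U$, and $\Pi(C_{r,k})$ is a connected set of constrictions of $L_r$. The Bessel limit shows that it lies in $C_{r,k+1}$ and contains points with arbitrarily small $a$. Since $\Pi$ increases $a$, it also contains points with arbitrarily large $a$. So it is all of $C_{r,k+1}$.

By (16), the extended map $\Pi$ is continuous on $\overline{O_{r,k}}$. The set $\Pi(O_{r,k})$ is a connected open subset of $\operatorname{Int}L_r$. Apply the Bessel limit and Sturm's separation theorem to points of $O_{r,k}\cap\Lambda_r$ with small $a$. This shows that $\Pi(O_{r,k})\subset O_{r,k+1}$.

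Suppose that $x_n\in O_{r,k}$ and that $\Pi(x_n)$ converges to a point $y$. Since $\Pi$ fixes $\ell$ and increases $s$ and $a$, the sequence $x_n$ is bounded. Hence $y=\Pi(x)$ for some $x\in\overline{O_{r,k}}$. If $y\in O_{r,k+1}$, then $|D(x)|=|D(y)|>1$, so $x\in O_{r,k}$.

Thus $\Pi(O_{r,k})$ is both open and closed in $O_{r,k+1}$, and so equals it. The same argument shows that $\Pi(\overline{O_{r,k}})=\overline{O_{r,k+1}}$. ∎

## 6. Proof of Theorem 5

**Lemma 4.** If $\partial_sD=\partial_aD=0$, then $M=\pm I$.

*Proof.* Suppose that $M\ne\pm I$. Write

$$\Phi(\tau)(M-DI)\Phi(\tau)^{-1}=xK+y\operatorname{diag}(1,-1)+zJ .$$

Then $(x,y,z)$ is a nonzero real periodic solution of

$$\dot x=fy,\qquad \dot y=az-fx,\qquad \dot z=ay. \tag{19}$$

Periodic solutions of (19) correspond to traceless matrices commuting with $M$. So every complex periodic solution is a multiple of this one.

Variation of constants gives $2\partial_aD=\int_0^{2\pi}x\,d\tau$ and $2\partial_sD=-\int_0^{2\pi}z\cos\tau\,d\tau$. Both integrals vanish by assumption. The third equation of (19) then gives $\int y=\int y\sin\tau=0$, and the first gives $\int y\cos\tau=0$. In terms of Fourier coefficients,

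$$\hat x_0=\hat y_0=\hat y_{\pm1}=0 .$$

Let a superscript $+$ denote projection onto strictly positive frequencies. Then $(fy)^+=fy^+$ and $(fx)^+=fx^+-\frac s2\hat x_1$. So

$$\big(x^+,\ y^+,\ z^++\tfrac s{2a}\hat x_1\big)$$

is also a periodic solution of (19). Hence $(x^+,y^+)$ is a multiple of $(x,y)$. Since $x$ and $y$ are real with mean zero, this forces $x=y=0$. Then $z=0$ too, which is a contradiction. ∎

We claim that if $(\ell,s,a)\in\overline{O_{r,k}}$ and $a'>a$, then $\ell\in I_{r,k}(a')$.

For $\ell=r$ this follows from Theorem 2(c). Otherwise $\ell\notin\mathbb Z$, by (16). Let $\mathcal K$ be the set of points of $\overline{O_{r,k}}$ with this value of $\ell$ and third coordinate at most $a'$. By (16), $\mathcal K$ is compact and avoids $s=0$. Since $\ell\notin\mathbb Z$, it avoids the plane $a=0$ and contains no constriction. So near each point of $\mathcal K$, the set $\{|D|\ge1\}$ coincides with $\overline{O_{r,k}}$.

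A maximum point of $|D|$ on $\mathcal K$ below the level $a'$ would therefore be a local maximum in the $(s,a)$-plane. Lemma 4 excludes this. So the maximum is attained only at the level $a'$. In particular, it is strictly larger than the value of $|D|$ at the given point, which is at least $1$. The maximum point thus lies in $O_{r,k}$, which proves the claim.

The claim and (16) give $\overline{I_{r,k}(a)}\subset I_{r,k}(a')\subset(r-1,r+1)$.

By Section 5, every point of $\overline{O_{r,k+1}}$ at level $a>0$ is the image under $\Pi$ of a point of $\overline{O_{r,k}}$ with the same $\ell$ and a lower level. The claim then gives $\overline{I_{r,k+1}(a)}\subset I_{r,k}(a)$. ∎

## 7. Proof of Theorem 6

By compactness, it suffices to work locally in $(B,A)$. Put $h=2\omega$. Where $b>-1$, the second component $y$ of a solution of (2) satisfies

$$-\frac{d}{d\tau}\Big(\frac{h^2\dot y}{1+b}\Big)+(1-b)y=0, \tag{20}$$

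and $\theta/2$ is a Prüfer angle for this equation.

### Part (a)

Fix $\tau_0\in(0,\pi)$ with $|b(\tau_0)|<1$, and put $I=[-\tau_0,\tau_0]$. Then $b>-1$ on $I$. As in [G3], we follow the arc $[0,\pi]$.

**Claim.** The flow of (1) over $I$ maps $[0,\pi]$ into $(0,\pi)+2\pi n_+$.

The Claim implies (a). Indeed, by the symmetry $(\theta,\tau,B)\mapsto(\pi-\theta,\tau+\pi,-B)$, it also shows that the flow over $[\tau_0,2\pi-\tau_0]$ maps $[0,\pi]$ into $(0,\pi)-2\pi n_-$. So the period map sends $[0,\pi]$ into $(0,\pi)+2\pi(n_+-n_-)$. This is an open condition, and it gives $\rho=n_+-n_-$.

To prove the Claim, write $n=n_+$ and

$$\mathfrak q[y]=\int_I\Big(\frac{h^2\dot y^2}{1+b}+(1-b)y^2\Big)d\tau .$$

The initial values $\theta=0$ and $\theta=\pi$ correspond to Dirichlet and Neumann conditions. By Sturm oscillation theory and the min–max principle, it is enough to prove two statements.

- **(D)** $\mathfrak q$ is negative definite on an $n$-dimensional subspace of $H^1_0(I)$. This implies that the solution starting at $0$ ends above $2\pi n$.
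- **(N)** $\mathfrak q$ is positive definite on a subspace of $H^1(I)$ of codimension at most $n$. This implies that the solution starting at $\pi$ ends below $\pi+2\pi n$.

If $A+B\le1$, then $n=0$ and both statements are clear. Otherwise let $\pm\tau_*$ be the solutions of $b=1$ in $I$.

**Normal form.** We use the two-turning-point Liouville transformation of Olver [O]. This is an increasing odd analytic function $\xi(\tau)$ on $I$ with

$$1-b^2=(\xi^2-4S_+)\,\dot\xi^2 .$$

We need $1/\dot\xi$ and the first three derivatives of $\xi$ to be uniformly bounded. This is standard except near $\tau=0$ as $\tau_*\to0$, so we give the argument for that case.

Write $1-b^2=RG^2$, where $R=\tau^2-\tau_*^2$ and $G>0$. Choose the constant $\gamma>0$ so that $\int_{-\tau_*}^{\tau_*}(G-\gamma)\sqrt{-R}\,d\tau=0$. Then $\gamma\tau_*^2=4S_+$, and the function

$$\kappa(\tau)=R^{-3/2}\int_{\tau_*}^\tau(G/\gamma-1)\sqrt R\,d\tau$$

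is holomorphic in a fixed disc about $0$. It is uniformly bounded there, by the maximum principle. The substitution $\xi=\sqrt\gamma\,(\tau+Rv)$ turns the equation for $\xi$ into

$$\int_0^v\sqrt{1+2\tau w+Rw^2}\,dw=\kappa(\tau).$$

For small $\tau_*$, this has a uniformly bounded holomorphic solution $v$ in a smaller fixed disc. The required bounds follow from Cauchy's estimates.

Substitute $y=((1+b)/\dot\xi)^{1/2}\,U(\xi)$. For $y\in H_0^1(I)$, one integration by parts gives

$$\mathfrak q[y]=\mathfrak q_0[U]+O(h^2)\|U\|^2,\qquad \mathfrak q_0[U]=\int\big(h^2U_\xi^2+(\xi^2-4S_+)U^2\big)d\xi. \tag{21}$$

On $\mathbb R$, the form $\mathfrak q_0$ is a harmonic oscillator, with eigenvalues $(2j+1)h-4S_+$ for $j\ge0$. By hypothesis, the first $n$ eigenvalues are at most $-Ch^2$, and the others are at least $Ch^2$. Let $\mathcal E$ be the span of the first $n$ eigenfunctions.

**Localization.** Fix smooth functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1$ is supported in the interior of $I$ and $1-b\ge\delta>0$ on $I\cap\operatorname{supp}\chi_2$. We also regard them as functions of $\xi\in\mathbb R$, with $\chi_2=1$ outside $\xi(I)$. Expanding the derivatives gives the localization formula

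$$\mathfrak q[y]=\mathfrak q[\chi_1y]+\mathfrak q[\chi_2y]+O(h^2)\|y\|^2,$$

and the same formula holds for $\mathfrak q_0$.

For $U\in\mathcal E$ we have $\mathfrak q_0[\chi_2U]\ge0$. Therefore

$$\mathfrak q_0[\chi_1U]\le(-C+O(1))h^2\|U\|^2 .$$

With (21), this proves (D) if $C$ is large.

If $y\in H^1(I)$ satisfies the $n$ conditions $\chi_1U\perp\mathcal E$, then

$$\mathfrak q[y]\ge(C-O(1))h^2\|\chi_1U\|^2+\delta\|\chi_2y\|^2-O(h^2)\|y\|^2 .$$

The norms of $\chi_1U$ and $\chi_1y$ are uniformly comparable. So the right side is positive for $y\ne0$, if $C$ is large and $h$ is small. This proves (N), and hence the Claim.

### Part (b)

By symmetry we may assume that $b>1$ everywhere. Make the same substitution with $\dot\xi=\sqrt{b^2-1}$. It turns (20) into

$$h^2U_{\xi\xi}+(1+O(h^2))U=0 .$$

By Sturm comparison, consecutive zeros of $U$ are $\pi h(1+O(h^2))$ apart. The angle $\theta$ increases by $2\pi$ between consecutive zeros, and one period has $\xi$-length $2\pi S_+$. Hence $\rho=S_+/\omega+O(\omega)$. ∎

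## References

[BJL] W. Balser, W. Jurkat, D. Lutz, *On the reduction of connection problems for differential equations with an irregular singular point to ones with only regular singularities, I*, SIAM J. Math. Anal. 12 (1981).

[BG] Yu. Bibilo, A. Glutsyuk, *On families of constrictions in model of overdamped Josephson junction and Painlevé 3 equation*, Nonlinearity 35 (2022); arXiv:2011.07839.

[BuG1] V. Buchstaber, A. Glutsyuk, *On determinants of modified Bessel functions and entire solutions of double confluent Heun equations*, Nonlinearity 29 (2016).

[BuG2] V. Buchstaber, A. Glutsyuk, *On monodromy eigenfunctions of Heun equations and boundaries of phase-lock areas in a model of overdamped Josephson effect*, arXiv:1609.00244.

[BKT] V. Buchstaber, O. Karpov, S. Tertychnyi, *Rotation number quantization effect*, Theoret. Math. Phys. 162 (2010).

[BT1] V. Buchstaber, S. Tertychnyi, *Explicit solution family for the equation of the resistively shunted Josephson junction model*, Theoret. Math. Phys. 176 (2013).

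[BT2] V. Buchstaber, S. Tertychnyi, *Holomorphic solutions of the double confluent Heun equation associated with the RSJ model of the Josephson junction*, Theoret. Math. Phys. 182 (2015).

[G1] A. Glutsyuk, *On constrictions of phase-lock areas in model of overdamped Josephson effect and transition matrix of double confluent Heun equation*, arXiv:1805.02624.

[G2] A. Glutsyuk, *On germs of constriction curves in model of overdamped Josephson junction, dynamical isomonodromic foliation and Painlevé 3 equation*, arXiv:2308.04310.

[G3] A. Glutsyuk, *On phase-lock area parquet in a special slow-fast limit of model of Josephson junction*, arXiv:2607.26158.

[GKFS] A. Glutsyuk, V. Kleptsyn, D. Filimonov, I. Schurov, *On the adjacency quantization in the equation modelling the Josephson effect*, arXiv:1301.7159.

[GN] A. Glutsyuk, I. Netay, *On spectral curves and complexified boundaries of the phase-lock areas in a model of Josephson junction*, arXiv:1908.08491.

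[KRS] V. Kleptsyn, O. Romaskevich, I. Schurov, *Josephson effect and slow-fast systems*, arXiv:1305.6755.

[KR] A. Klimenko, O. Romaskevich, *Asymptotic properties of Arnold tongues and Josephson effect*, arXiv:1305.6746.

[O] F. W. J. Olver, *Second-order linear differential equations with two turning points*, Philos. Trans. Roy. Soc. London A 278 (1975).

[T] S. Tertychniy, *On transportation of constrictions on phase-lock areas of overdamped Josephson junction by means of isomonodromic deformation of the associated special double confluent Heun equation*, arXiv:2611.09931.
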